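\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sig}{\operatorname{sig}}

\title{A short proof of McCoy's theorems on alternating surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCoy determined when the double branched cover of an alternating link is non-integer surgery on a knot in $S^3$. He also proved that every alternating diagram of a knot with unknotting number one contains an unknotting crossing. We give a short proof of both theorems, including the changemaker obstruction on which they rest. The main idea is to test the changemaker condition against distance functions on the white graph. A single estimate then finds the unknotting crossing, the rational tangle, and a move which simplifies the diagram.
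\end{abstract}

\maketitle

\section{Introduction}

Dehn surgery and branched covering are two ways of building a 3-manifold from a knot or link. We write $S^3_{p/q}(\kappa)$ for $p/q$-surgery on a knot $\kappa\subseteq S^3$, and $\Sigma(L)$ for the double cover of $S^3$ branched along a link $L$. The two constructions are related by the \emph{Montesinos trick} \cite{Mon}. A rational tangle in a diagram of the unknot lifts to a solid torus in $S^3$, so exchanging it for another rational tangle performs a surgery on the double branched cover. We call the coefficient of this surgery the \emph{surgery slope} of the replacement.

McCoy proved a converse for alternating links and non-integer slopes \cite{McN,McT,McU}. Our purpose is to give a simpler proof of it. Throughout, homeomorphisms preserve orientation.

\subsection{Unknotting number one}
Kohn conjectured that a knot with unknotting number one can be unknotted by a single crossing change in some minimal diagram \cite{Koh}. Among alternating knots, this was established for two-bridge knots \cite{KM}, large algebraic knots \cite{GLu} and closed 3-braids \cite{Gr3}, before McCoy settled the whole class.

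\begin{thm}[McCoy]\label{thm:unknotting}
Let $K$ be a non-trivial alternating knot. The following are equivalent:
\begin{enumerate}[(i)]
\item the unknotting number of $K$ is one;
\item $\Sigma(K)\cong S^3_{p/2}(\kappa)$ for some knot $\kappa$ and odd integer $p$;
\item every alternating diagram of $K$ contains an unknotting crossing.
\end{enumerate}
\end{thm}

\subsection{Alternating surgeries}
Changing one crossing of an alternating diagram produces an \emph{almost-alternating} diagram. For general non-integer slopes, the unknotting crossing of Theorem~\ref{thm:unknotting} becomes a rational tangle.

\begin{thm}[McCoy]\label{thm:nonint}
Let $L$ be an alternating link and let $p,q$ be coprime with $|p|>q>1$. Then $\Sigma(L)\cong S^3_{p/q}(\kappa)$ for some knot $\kappa$ if and only if an alternating diagram of $L$ arises from an almost-alternating diagram of the unknot by a rational tangle replacement of surgery slope $p/q$.
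\end{thm}

The proof gives more. Suppose that $p/q=n-r/q>1$ with $0<r<q$. Then the required diagram can be reached by flypes from any reduced alternating diagram of $L$, and the replacement puts a tangle of slope $(q-r)/r$ in place of the changed crossing.

\subsection{Relation to earlier work}
Later papers such as \cite{BKM,MP} quote McCoy's results, and we know of no other proof of them. We keep his overall plan. One shows that the Goeritz lattice is a changemaker lattice, uses this to single out a \emph{marked} crossing, and proves by induction that changing this crossing gives the unknot. The first step originates with Greene \cite{GrL,Gr3,GrC} and was extended to rational slopes by Gibbons \cite{Gib} and McCoy \cite{McN,McT}. The moves in the induction are flypes together with the untongue and untwirl moves of Tsukamoto \cite{Tsu}. The simplifications are as follows.

\begin{enumerate}[(1)]
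\item The longest part of McCoy's induction finds a crossing which completes a triangle with the marked one. It separates tight and slack changemakers, flypes to normal forms, and treats three local configurations. We obtain the triangle by applying Proposition~\ref{prop:estimate} to a distance function. The same proposition finds the marked crossing and the crossings of the rational tangle.
\item The changemaker condition passes to the smaller diagram by a connectivity argument on the cube $\{0,1\}^t$ (Lemma~\ref{lem:inherit}). We need neither standard bases nor a classification of irreducible vectors.
\item We derive the changemaker theorem by placing the $p/q$-surgery between the two neighbouring integer surgeries. This avoids classifying the short characteristic covectors of a linear lattice and computing the $d$-invariants of a rational surgery.
\end{enumerate}

Further borrowed ideas are credited where they occur. No result of McCoy or Gibbons is assumed. We do not treat the other results of the thesis \cite{McT}, such as its bounds on slopes.

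\subsection{$d$-invariants}
Besides Donaldson's diagonalization theorem \cite{Don}, we use three facts about the $d$-invariants of rational homology spheres. Two are stated here, and the third is Theorem~\ref{thm:OS}. All 4-manifolds are smooth, compact and oriented. Recall that $d(S^3)=0$ and $d(-Y,\mathfrak t)=-d(Y,\mathfrak t)$.

\begin{thm}[Ozsv\'ath--Szab\'o {\cite[Theorems 4.3 and 9.6]{OSa}}]\label{thm:ineq}
Let $U$ be a positive-definite cobordism from $Y_1$ to $Y_2$, where the $Y_i$ are rational homology spheres and $b_1(U)=0$. Every ${\rm spin}^c$ structure $\mathfrak s$ on $U$ satisfies
\[c_1(\mathfrak s)^2-b_2(U)\ \geq\ 4d(Y_2,\mathfrak s|_{Y_2})-4d(Y_1,\mathfrak s|_{Y_1}).\]
\end{thm}

Let $W_m$ be the trace of $m$-surgery on $\kappa$. For $k\equiv m \bmod 2$, let $\mathfrak t_k$ be the restriction to $S^3_m(\kappa)$ of the ${\rm spin}^c$ structure whose first Chern class takes the value $k$ on a generator of $H_2(W_m)$.

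\begin{thm}[Ni--Wu {\cite[Proposition 1.6]{NW}}, with the labelling of \cite{OSi}]\label{thm:NW}
There are integers $V_0\geq V_1\geq\dots\geq 0$, depending only on $\kappa$ and eventually zero, such that for $m\geq1$ and $|k|\leq m$,
\[4d(S^3_m(\kappa),\mathfrak t_k)=\frac{k^2}{m}-1-8V_{(m-|k|)/2}.\]
\end{thm}

A negative-definite 4-manifold $X$ with boundary a rational homology sphere is \emph{sharp} if each ${\rm spin}^c$ structure $\mathfrak t$ on $\partial X$ has an extension $\mathfrak s$ with $c_1(\mathfrak s)^2+b_2(X)=4d(\partial X,\mathfrak t)$.

\subsection{The changemaker theorem}
Graphs are finite and may have loops and multiple edges. For a connected graph $G$, let $\Lambda(G)$ be the group of integer-valued functions on its vertices, modulo constants. Orient the edges arbitrarily, and put $\varphi(e)=\varphi(v)-\varphi(w)$ if $e$ runs from $v$ to $w$. The pairing
\[\ip{\varphi}{\psi}=\sum_e\varphi(e)\psi(e)\]
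makes $\Lambda(G)$ a positive-definite lattice, the \emph{graph lattice} of $G$. The \emph{norm} of $\varphi$ is $\ip\varphi\varphi$.

\begin{defn}
A vector $\sigma\in\Z^t$ is a \emph{changemaker} if the values of $\sigma\cdot x$ for $x\in\{0,1\}^t$ form a set of consecutive integers. Given a connected loopless graph $R$ with a distinguished edge $e_0$, put
\[\Lambda(\sigma,R)=\{(x,y)\in\Z^t\oplus\Lambda(R)\mid \sigma\cdot x=y(e_0)\}.\]
\end{defn}

Zero entries are allowed in $\sigma$. Changing the sign of an entry only translates the set of values, so it preserves the changemaker condition. In particular, a non-zero changemaker has an entry $\pm1$.

A \emph{rational network} $T$ is a graph with two terminal vertices which is built from one \emph{innermost} edge by adding edges one at a time. An edge is added either \emph{in parallel}, joining the two terminals, or \emph{in series}, joining a terminal to a new vertex which takes over as terminal. The \emph{slope} $\rho$ of $T$ is its electrical resistance. Thus one edge has slope $1$, a series edge adds $1$ to $\rho$, and a parallel edge adds $1$ to $1/\rho$. Let $\widehat T$ be $T$ with a distinguished edge $e_0$ added in parallel. It has no loops or bridges.

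\begin{thm}[Greene, Gibbons, McCoy]\label{thm:CM}
Let $p/q=n-r/q>1$ be in lowest terms, with $0<r<q$. Suppose that $S^3_{p/q}(\kappa)$ bounds a simply connected sharp manifold $X$, with intersection form $Q_X$. Then
\[-Q_X\cong\Lambda(\sigma,\widehat T),\]
where $\sigma$ is a changemaker with $|\sigma|^2=n-1$ and $T$ is a rational network of slope $(q-r)/r$.
\end{thm}

\section{Surgeries and sharp manifolds}

This section proves Theorem~\ref{thm:CM}. Let $P$ be a simply connected positive-definite 4-manifold whose boundary is a rational homology sphere. We identify ${\rm spin}^c$ structures on $P$ with characteristic covectors $\xi$, and define
\[\delta_P(\xi)=\xi^2-b_2(P)-4d(\partial P,\xi|_{\partial P}).\]
By Theorem~\ref{thm:ineq}, $\delta_P\geq0$. Moreover, if another such manifold $P'$ is obtained from $P$ by attaching 2-handles, then
\begin{equation}\label{eq:mono}
\delta_P(\xi|_P)\leq\delta_{P'}(\xi).
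\end{equation}
Let $\nu$ be the least index with $V_\nu=0$. For $m\geq1$ and $k\equiv m\bmod 2$ we have
\begin{equation}\label{eq:integer}
\delta_{W_m}(k)=0\quad\Longleftrightarrow\quad |k|\leq m-2\nu.
\end{equation}
For $|k|\leq m$ this is Theorem~\ref{thm:NW}. For $|k|>m$, one of $k\pm2m$ has the same restriction to the boundary and a smaller square, so $\delta_{W_m}(k)>0$.

\subsection{The neighbouring integer surgeries}
Write
\[p/q=[a_0,\dots,a_l]^-=a_0-1/[a_1,\dots,a_l]^-,\]
where $a_0=n$, $l\geq1$ and all $a_j\geq2$. Attach 2-handles to $B^4$ along $\kappa$ and a chain of $l$ unknots, each a meridian of its predecessor, with framings $a_0,\dots,a_l$. The result $W$ is positive-definite and has boundary $S^3_{p/q}(\kappa)$. The handles give a basis $w_0,\dots,w_l$ of $H_2(W)$ in which $w_j\cdot w_j=a_j$, consecutive vectors pair to $-1$, and all other pairs are orthogonal.

Put $\alpha_0=0$, $\alpha_j=\alpha_{j-1}+a_j-1$ and $s=\alpha_l$. In $\Z^{s+1}$, with orthonormal basis $g_0,\dots,g_s$, define
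\[u_0=g_0,\qquad u_j=-g_{\alpha_{j-1}}+g_{\alpha_{j-1}+1}+\dots+g_{\alpha_j}\quad(1\leq j\leq l).\]
Start with $\kappa$ framed by $n-1$ and blow up once. This gives $\kappa$ framed by $n$, with a $1$-framed meridian. Blow up that meridian $a_1-1$ times, then blow up the last of the new meridians $a_2-1$ times, and so on. The final link contains the chain defining $W$. Hence
\[W_n\subseteq W\subseteq W'=W_{n-1}\,\#\,(s+1)\mathbb{CP}^2,\]
and both inclusions are given by attaching 2-handles. If $h$ generates $H_2(W_{n-1})$, then in $H_2(W')=\Z h\oplus\Z^{s+1}$ we have $w_0=h+u_0$ and $w_j=u_j$ for $j\geq1$. Cobordisms of this kind were used in \cite{OwS,McT}.

The closed manifold $Z=W\cup-X$ is simply connected and positive-definite. By Donaldson's theorem we may identify $H_2(Z)$ with the standard lattice $\Z^N$, and we regard the $w_j$ as vectors in it. Put $M=n-2\nu$.

\begin{lem}\label{lem:signs}
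\begin{enumerate}[(i)]
\item Every $\chi\in\{\pm1\}^N$ satisfies $|\chi\cdot w_0|\leq M$.
\item Let $\eta\in\{\pm1\}^{s+1}$, and let $|k|\leq M-1$ with $k\equiv M-1\bmod 2$. There is $\chi\in\{\pm1\}^N$ with $\chi\cdot w_0=k+\eta\cdot u_0$ and $\chi\cdot w_j=\eta\cdot u_j$ for all $j\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
A characteristic vector $\chi\in\Z^N$ satisfies
\[|\chi|^2-N=\delta_W(\chi|_W)+\delta_{-X}(\chi|_{-X}),\]
and the left side vanishes exactly when $\chi\in\{\pm1\}^N$. Both terms on the right are non-negative. Since $X$ is sharp, every characteristic covector on $W$ has an extension for which the second term is zero. So the zeros of $\delta_W$ are precisely the restrictions of vectors in $\{\pm1\}^N$.

Part (i) now follows from \eqref{eq:mono} and \eqref{eq:integer} applied to $W_n\subseteq W$. For (ii), the covector $(k,\eta)$ on $W'$ has $\delta_{W'}(k,\eta)=\delta_{W_{n-1}}(k)=0$ by \eqref{eq:integer}. By \eqref{eq:mono}, its restriction to $W$ is a zero of $\delta_W$.
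\end{proof}

\subsection{Proof of Theorem~\ref{thm:CM}}
We first determine the vectors $w_j$. The use of extreme sign vectors here is due to Gibbons \cite{Gib}, in the form given in \cite{McT}.

Write $\|\cdot\|_1$ for the sum of the absolute values of the coordinates. Put $M_0=M$ and $M_j=a_j$ for $j\geq1$. Then $\|w_j\|_1\leq M_j$, by Lemma~\ref{lem:signs}(i) for $j=0$ and because $\|w_j\|_1\leq|w_j|^2$ for $j\geq 1$. In particular $M\geq1$.

Let $0\leq i<j\leq l$. The vectors $u_i$ and $u_j$ have opposite signs wherever both are non-zero, so some $\eta$ agrees with $u_i$ and with $-u_j$ on their supports. Lemma~\ref{lem:signs}(ii), with $k=M-1$, gives $\chi\in\{\pm1\}^N$ with
\[\chi\cdot w_i=M_i\quad\text{and}\quad\chi\cdot w_j=-M_j.\]
It follows that $\|w_i\|_1=M_i$ and $\|w_j\|_1=M_j$, and that $w_i$ and $w_j$ have opposite signs wherever both are non-zero. So $w_1,\dots,w_l$ have entries in $\{0,\pm1\}$. Comparing with the pairings $w_i\cdot w_j$, we see that consecutive vectors among $w_0,\dots,w_l$ share exactly one coordinate, where their entries are $1$ and $-1$, and that all other pairs have disjoint supports. After a signed permutation of the coordinates, therefore,
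\[\Z^N=\Z^t\oplus\Z^{s+1},\qquad w_0=(\sigma,u_0),\qquad w_j=(0,u_j)\quad(j\geq1),\]
where $|\sigma|^2=n-1$ and $\|\sigma\|_1=M-1$.

Now choose $\eta$ to agree with $u_1$ on its support, so that $\eta\cdot g_0=-1$. The vector $\chi$ of Lemma~\ref{lem:signs}(ii) has $\chi\cdot w_1=a_1$, which forces $\chi\cdot g_0=-1$. Hence its first $t$ coordinates pair with $\sigma$ to give $k$. Here $k$ is any integer with $|k|\leq\|\sigma\|_1$ and the parity of $\|\sigma\|_1$. Writing these coordinates as $2x_i-1$ shows that $\sigma$ is a changemaker.

The exact sequence
\[H_2(-X)\to H_2(Z)\to H_2(Z,-X)\cong{\rm Hom}(H_2(W),\Z)\]
identifies $-Q_X$ with the orthogonal complement of the $w_j$. The first map is injective because $Q_X$ is non-degenerate. After replacing $\sigma$ by $-\sigma$, this complement is
\[\{(x,y)\in\Z^t\oplus\Z^{s+1}\mid \sigma\cdot x=y_0,\ \ y\cdot u_1=\dots=y\cdot u_l=0\}.\]

Build $T$ from an edge $e_s$ by adding $e_{s-1},\dots,e_1$ in turn. Add $e_i$ in parallel if $i\in\{\alpha_1,\dots,\alpha_{l-1}\}$ and in series otherwise, and orient each edge from the first terminal towards the second. The cycles of $\widehat T$ are generated by those formed by an edge $e_{\alpha_{j-1}}$ and the path $e_{\alpha_{j-1}+1},\dots,e_{\alpha_j}$. So the equations $y\cdot u_j=0$ say exactly that the $y_i$ are the values on the edges $e_i$ of an element of $\Lambda(\widehat T)$. This gives $-Q_X\cong\Lambda(\sigma,\widehat T)$.

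Finally, let $\rho_j$ be the slope just before $e_{\alpha_{j-1}}$ is added. Then $1+\rho_l=a_l$, and $1+\rho_j=a_j-1/(1+\rho_{j+1})$ for $j<l$. So $1+\rho_1=[a_1,\dots,a_l]^-=q/r$, and $T$ has slope $(q-r)/r$. \qed

\section{Lattices}

We now study graph lattices which have the form $\Lambda(\sigma,R)$. Planarity plays no part in this section.

\subsection{Graph lattices}
Call $\varphi\in\Lambda(G)$ \emph{Lipschitz} if $|\varphi(e)|\leq1$ for every edge $e$. Examples are the indicator function of a set of vertices and the distance from a fixed vertex.

\begin{lem}\label{lem:lip}
Let $G$ be a connected graph.
\begin{enumerate}[(i)]
\item If $\varphi$ is Lipschitz, then $\ip{\varphi-\psi}{\psi}\leq0$ for all $\psi\in\Lambda(G)$.
\item Let $\lambda\colon\Lambda(G)\to\Z$ be a non-zero homomorphism with $|\lambda(\varphi)|\leq1$ for all Lipschitz $\varphi$. Then there is an edge $c$ with $\lambda(\varphi)=\pm\varphi(c)$ for all $\varphi$.
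\end{enumerate}
\end{lem}

\begin{proof}
For (i), each term $(\varphi(e)-\psi(e))\psi(e)$ is at most zero. For (ii), write $\lambda(\varphi)=\sum_v\lambda_v\varphi(v)$ with $\sum_v\lambda_v=0$. Evaluating on the indicator function of $\{v\mid\lambda_v>0\}$ shows that $\lambda(\varphi)=\varphi(v)-\varphi(w)$ for two vertices $v\neq w$. Evaluating on the distance from $w$ shows that they are adjacent.
\end{proof}

McCoy uses (i) for indicator functions \cite[Lemma 2.1]{McU}. The general case belongs to the known description of the Voronoi cell of a graph lattice (cf.\ \cite{BHN}), and it is essential here.

\subsection{Changemaker lattices}
Let $f_1,\dots,f_t$ be the standard basis of $\Z^t$. The test vector in the next lemma is the one which McCoy uses throughout \cite{McU}.

\begin{lem}\label{lem:test}
If $\sigma$ is a changemaker and $\sigma\cdot x>0$, then there is $z\in\Z^t$ with $\sigma\cdot z=1$ and $(x-z)\cdot z\geq-1$.
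\end{lem}

\begin{proof}
Change the signs of the coordinates so that all $\sigma_i\geq0$. Among the indices with $\sigma_i>0$ and $x_i\geq0$, choose $j$ with $\sigma_j$ least. By the changemaker condition, $\sigma_j-1=\sum_{i\in A}\sigma_i$ for a set $A$ of indices with $0<\sigma_i<\sigma_j$. The choice of $j$ gives $x_i\leq-1$ for $i\in A$. So $z=f_j-\sum_{i\in A}f_i$ satisfies $\sigma\cdot z=1$ and
\[(x-z)\cdot z=(x_j-1)+\sum_{i\in A}(-x_i-1)\geq-1.\qedhere\]
\end{proof}

\begin{prop}\label{prop:estimate}
Suppose that $\Lambda(G)\cong\Lambda(\sigma,R)$, where $\sigma$ is a non-zero changemaker. Write $(x,y)$ for the image of $\varphi\in\Lambda(G)$.
\begin{enumerate}[(i)]
\item If $\varphi$ is Lipschitz, then $|y(e_0)|\leq2$, and $|y(e)|\leq1$ for every other edge $e$ of $R$.
\item For each edge $e\neq e_0$ of $R$, there is an edge $c$ of $G$ with $\varphi(c)=\pm y(e)$ for all $\varphi$.
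\end{enumerate}
\end{prop}

\begin{proof}
For (i) we may assume that $y(e_0)\geq0$. Regard $y$ as a function on the vertices of $R$. For $k\in\Z$, let $y^k$ be the indicator function of $\{y\geq k\}$, and let $B_k$ be the set of edges on which $y^k$ is non-zero. An edge $e$ lies in exactly $|y(e)|$ of the sets $B_k$. The quantity
\[\beta_k=\ip{y-y^k}{y^k}=\sum_{e\in B_k}\bigl(|y(e)|-1\bigr)\]
is a sum of non-negative terms, and we bound it using Lemma~\ref{lem:lip}(i).
\begin{itemize}
\item If $e_0\notin B_k$, then $\psi=(0,y^k)$ lies in $\Lambda(\sigma,R)$. This gives $\beta_k\leq0$.
\item If $e_0\in B_k$, then $y^k(e_0)=1$ and $\sigma\cdot x=y(e_0)>0$. With $z$ as in Lemma~\ref{lem:test}, $\psi=(z,y^k)$ lies in $\Lambda(\sigma,R)$. This gives $\beta_k\leq1$.
\end{itemize}
The second bound implies $y(e_0)\leq2$. Suppose that $|y(e)|\geq2$ for some $e\neq e_0$. Then $e$ lies in two of the $B_k$. Both have $\beta_k\geq1$, so both contain $e_0$. But then $y(e_0)=2$ and $\beta_k\geq2$, a contradiction.

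Since $\sigma$ has an entry $\pm1$, every $y\in\Lambda(R)$ occurs as a second coordinate. So $\varphi\mapsto y(e)$ is non-zero, and (ii) follows from (i) and Lemma~\ref{lem:lip}(ii).
\end{proof}

The last lemma of this section will carry the changemaker condition through the induction. The step of splitting off the top level set comes from Greene's treatment of irreducible vectors \cite{GrL}.

\begin{lem}\label{lem:inherit}
Suppose that $\varphi\mapsto x$ is a group isomorphism $\Lambda(G)\to\Z^t$ with $\ip\varphi\varphi=|x|^2+2(\sigma\cdot x)^2$, where $\sigma$ is a changemaker. For any vertices $u$ and $w$, the vector $\tau$ defined by $\tau\cdot x=\varphi(u)-\varphi(w)$ is a changemaker.
\end{lem}

\begin{proof}
Identify $\Z^t$ with $\Lambda(G)$. Call two points of $C=\{0,1\}^t$ \emph{adjacent} if their difference is an indicator function, modulo constants. The value of $\tau\cdot x$ changes by at most one between adjacent points, so it suffices to show that $C$ is connected. As $\sigma$ is a changemaker, we need only connect points $x,x+z\in C$ with $|\sigma\cdot z|\leq1$.

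Regard $z$ as a function on the vertices, and induct on $\max z-\min z$. If this is zero, then $z=0$. Otherwise let $z'$ be the indicator function of the set where $z$ is largest, and put $z''=z-z'$. Every edge satisfies $z'(e)z''(e)\geq0$, so $\ip{z'}{z''}\geq0$.

The map $x\mapsto(x,\sigma\cdot x,\sigma\cdot x)$ embeds $\Lambda(G)$ isometrically in $\Z^{t+2}$, and there $z$ has entries in $\{0,\pm1\}$. Two integers whose sum is $0$ or $\pm1$ have non-positive product. Since $\ip{z'}{z''}\geq0$, the vectors $z'$ and $z''$ must have disjoint supports in $\Z^{t+2}$. Hence $x+z'\in C$ and $|\sigma\cdot z''|\leq1$. Now $x$ is adjacent to $x+z'$, which is connected to $x+z$ by induction.
\end{proof}

\section{Alternating diagrams and tangles}

\subsection{The Goeritz form}
Colour the regions of a connected link diagram on $S^2$ like a chessboard. The \emph{white graph} $G$ has a vertex in each white region and an edge through each crossing. Each edge has a sign recording which strand passes over, and the signed plane graph determines the diagram. The \emph{Goeritz form} is
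\[Q(\varphi)=\sum_e{\rm sign}(e)\,\varphi(e)^2,\qquad\varphi\in\Lambda(G).\]
The absolute value of its determinant is the determinant of the link, which is the order of $H_1(\Sigma(L))$ when this is finite \cite{GLi}. Changing a crossing changes the sign of its edge. We always colour an alternating diagram so that every edge is positive. Of the two possible sign conventions, we fix the one for which the following holds.

\begin{thm}[Ozsv\'ath--Szab\'o {\cite[Theorem 3.4]{OSb}}]\label{thm:OS}
Let $G$ be the white graph of a connected reduced alternating diagram of $L$. Then $\Sigma(L)$ bounds a simply connected sharp manifold $X$ with $-Q_X\cong\Lambda(G)$.
\end{thm}

\subsection{Flypes and Reidemeister moves}
The following standard moves on a signed white graph preserve the link.
\begin{enumerate}[(M1)]
\item Delete a loop or contract a bridge. This untwists a nugatory crossing, and may reflect part of the drawing.
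\item Delete two edges of opposite signs which bound a face. This is the second Reidemeister move.
\item Delete a vertex $v$ whose edges are $vu$, $vu'$, $vw$, with signs $+,+,-$, and insert edges $uu'$, $uw$, $u'w$, with signs $+,-,-$. This is the third Reidemeister move. We allow $u=u'$.
\item \emph{Flype on an edge $e$.} Take a circle which meets $G$ only at a vertex $v$ and at one point where it crosses $e$. Split $v$ in two along the circle, contract $e$, and join the two halves of $v$ by a new edge with the name and sign of $e$. In the diagram, the tangle on one side of the circle is turned over. We also allow this move in the dual graph.
\end{enumerate}
A flype induces an isomorphism of graph lattices which preserves each $\varphi(e)$ up to sign. For the move described, one adds a constant to $\varphi$ on the side which is turned over. For the dual move, one negates $\varphi$ there and adds a constant. In particular, flypes preserve the sets of edges which form cycles, and those which form \emph{bonds} (minimal edge cuts).

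\begin{lem}\label{lem:flype}
\begin{enumerate}[(i)]
\item Let $B$ be a bond. Suppose either that $B=\{e,c\}$, or that $B=\{e,b,c\}$ where $b$ and $c$ have a common end and $G$ has no loops or cut vertices. After a flype on $e$, the bond $B$ is the set of edges at one vertex.
\item Two parallel non-loop edges $e$ and $c$ bound a face after a flype on $e$.
\end{enumerate}
\end{lem}

\begin{proof}
The cycle dual to $B$ is a circle which crosses each edge of $B$ once and misses the rest of $G$. Let $v$ be an end of $c$, chosen in the second case to be an end of $b$ too. Slide the arc of the circle which crosses $B\setminus\{e\}$ along these edges until it passes through $v$. In the second case this sweeps out a triangle between $b$ and $c$. The triangle contains no other part of $G$, since such a part would be attached only at $v$. Now flype along the circle. One of the two halves of $v$ has $B$ as its set of edges, which proves (i). Part (ii) is the first case of (i) in the dual graph.
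\end{proof}

\subsection{The Montesinos trick}
Draw a rational network in a disc, adding each new edge on the outside, and make every edge positive. The result is the white graph of a rational tangle. The slope of the network is Conway's fraction of the tangle, in one of its two usual normalizations \cite{GK}. In this normalization a negative edge has slope $-1$, and an absent edge has slope $\infty$.

Suppose that changing a crossing $c$, represented by a positive edge, gives the unknot. A ball about the changed crossing lifts to a neighbourhood of a knot $\kappa'\subseteq S^3$. Inserting the tangle of slope $\rho$ in this ball performs a surgery on $\kappa'$ \cite{Mon}. The surgery slope depends on $\rho$ through an element of $GL_2(\Z)$ which sends $-1$ to $\infty$. It therefore equals
\begin{equation}\label{eq:mont}
m-\frac{\varepsilon}{1+\rho},\qquad m\in\Z,\quad\varepsilon=\pm1.
\end{equation}
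The sign $\varepsilon$ records whether the correspondence preserves the cyclic order of slopes. So it is determined by the orientation conventions on the ball, and does not depend on the rest of the diagram.

\begin{lem}\label{lem:slope}
Let $c$ be an unknotting crossing of an alternating diagram with white graph $G$. Suppose that $\Lambda(G-c)$ and $\Lambda(G)$ have determinants $n$ and $2n-1$, where $n\geq2$. Then the replacement above has surgery slope $n-1/(1+\rho)$.
\end{lem}

\begin{proof}
Taking $\rho=\infty$ and $\rho=1$ in \eqref{eq:mont} gives $|m|=n$ and $|2m-\varepsilon|=2n-1$. Hence $m=\varepsilon n$.

To find $\varepsilon$, take $G$ to be two vertices joined by three edges, so that $n=2$. The tangle outside the ball is rational, so $\kappa'$ is the unknot $U$, and the double branched cover is $S^3_{3\varepsilon/2}(U)$. By Theorem~\ref{thm:OS} it bounds a simply connected manifold with intersection form $(-3)$. It therefore has the linking form of $S^3_{-3}(U)\cong S^3_{3/2}(U)$. This differs from the linking form of $S^3_{-3/2}(U)$, because $-1$ is not a square modulo $3$. So $\varepsilon=1$.
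\end{proof}

\section{Unknotting number one}

This section proves Theorem~\ref{thm:unknotting}. We use the following version of McCoy's marked crossings.

\begin{defn}
An edge $c$ of a connected graph $G$ is \emph{marked} by a changemaker $\sigma\in\Z^t$ if there is a group isomorphism $\Lambda(G)\to\Z^t$, $\varphi\mapsto x$, with
\begin{equation}\label{eq:marked}
\varphi(c)=\pm\sigma\cdot x\qquad\text{and}\qquad\sum_{e\neq c}\varphi(e)^2-\varphi(c)^2=|x|^2.
\end{equation}
\end{defn}

Given the first equation, the second says that $\ip\varphi\varphi=|x|^2+2(\sigma\cdot x)^2$. Flypes preserve marked edges.

\subsection{Changing a marked crossing}

\begin{thm}\label{thm:marked}
Let $c$ be a marked edge of a connected plane graph $G$. If $c$ is given the sign $-$ and all other edges the sign $+$, then $G$ represents the unknot.
\end{thm}

\begin{proof}
We induct on the number of edges. Identify $\Lambda(G)$ with $\Z^t$. By \eqref{eq:marked}, the Goeritz form $Q$ is the standard form.

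\smallskip
\emph{Step 1: reduction to a block.}
The group $\Lambda(G)$ is the direct sum of the graph lattices of the blocks of $G$, and the summands are orthogonal with respect to $Q$. Each unit vector $f_i$ lies in one summand, so each summand is spanned by some of the $f_i$. If $f_i$ belongs to a block not containing $c$, then it is non-zero on just one edge, and this edge is a bridge. So every block not containing $c$ is a bridge or a loop, and we remove all of these by (M1). This deletes only zero entries of $\sigma$, and $c$ remains marked.

If $c$ is a loop, we are done. It is not a bridge, since $Q$ is positive-definite. So we may assume that $G$ has no loops, bridges or cut vertices. In particular $\sigma\neq0$.

\smallskip
\emph{Step 2: a short cycle through $c$.}
The graph $G-c$ is connected, and its lattice is $\Z^t$ with norm $|x|^2+(\sigma\cdot x)^2$. This is $\Lambda(\sigma,R)$ where $R$ is the single edge $e_0$. Apply Proposition~\ref{prop:estimate}(i) to the distance in $G-c$ from one end of $c$. Since $y(e_0)=\pm\varphi(c)$, the ends of $c$ are at distance at most two in $G-c$.

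Suppose that the distance is one. Then $c$ is parallel to a positive edge, and we cancel the pair by Lemma~\ref{lem:flype}(ii) and (M2). The remaining edges are positive, and the Goeritz form is still standard. Since it is definite, the graph is connected. As in Step 1, all its blocks are bridges or loops, so it represents the unknot. We may therefore assume that $c$ has no parallel edge and lies in a triangle.

\smallskip
\emph{Step 3: a small bond through $c$.}
We may assume that $\sigma_1=\pm1$. Then $\ip{f_1}{f_1}=3$, so $f_1$ takes values $\pm1$ on a set $B$ of three edges, including $c$, and vanishes on all other edges. The cuts defined by the sets $\{f_1\geq k\}$ partition $B$, so $B$ is a disjoint union of bonds. As there are no bridges, $B$ is a single bond.

A cycle meets a bond in an even number of edges. So the triangle meets $B$ in $c$ and one other edge $b$, and these have a common end. By Lemma~\ref{lem:flype}(i), we may flype so that $B$ is the set of edges at a vertex $v$. Then $\pm f_1$ is the indicator function of $v$. Write $c=vw$ and $b=vu$, and let $vu'$ be the third edge of $B$. The remaining edge $a$ of the triangle joins $u$ to $w$.

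\smallskip
\emph{Step 4: the smaller diagram.}
Apply (M3) at $v$, and call the new graph $G_1$. Its negative edges are $uw$ and $c'=u'w$. For $\varphi\in\Lambda(G)$, let $\alpha,\beta,\gamma$ be the differences between $\varphi(v)$ and $\varphi(u),\varphi(u'),\varphi(w)$, respectively. Then $\alpha+\beta-\gamma$ is the $Q$-pairing of $\varphi$ with the indicator function of $v$, so it equals $\pm x_1$. Also
\[\alpha^2+\beta^2-\gamma^2=(\alpha+\beta-\gamma)^2+(\alpha-\beta)^2-(\alpha-\gamma)^2-(\beta-\gamma)^2,\]
and the last three terms are the contributions of the three new edges. Restriction $\Lambda(G)\to\Lambda(G_1)$ is onto with kernel $\Z f_1$. Hence $(x_2,\dots,x_t)$ identifies $\Lambda(G_1)$ with $\Z^{t-1}$, and the Goeritz form of $G_1$ is $x_2^2+\dots+x_t^2$.

The function $\varphi(u')-\varphi(w)$ vanishes on $f_1$, so it equals $(0,\sigma')\cdot x$ for some $\sigma'\in\Z^{t-1}$. By Lemma~\ref{lem:inherit}, $(0,\sigma')$ is a changemaker, and hence so is $\sigma'$.

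Finally, cancel the negative edge $uw$ against the positive edge $a$, using Lemma~\ref{lem:flype}(ii) and (M2). This does not change the Goeritz form, so the resulting graph is connected. Its only negative edge is $c'$, which is marked by $\sigma'$. It has two edges fewer than $G$, so it represents the unknot by induction.
\end{proof}

\begin{example}
The knot $6_2$ has a white graph with one edge $c=vw$, two edges $vu$ and three edges $uw$. The coordinates $x_1=\varphi(v)-2\varphi(u)+\varphi(w)$ and $x_2=\varphi(u)-\varphi(w)$ show that $c$ is marked by $(1,2)$. Step 4 applies with $u'=u$. It leaves a loop and three parallel edges, one of which is marked by $(1)$. The first case of Step 2 then finishes the unknotting.
\end{example}

\subsection{Proof of Theorem~\ref{thm:unknotting}}
The implication (iii)$\Rightarrow$(i) is clear, and (i)$\Rightarrow$(ii) is \eqref{eq:mont} with $\rho=1$.

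Assume (ii). Untwisting a nugatory crossing commutes with changing any other crossing, so it suffices to consider a reduced alternating diagram. Let $G$ be its white graph. The odd number $|p|=\det K$ counts the spanning trees of $G$, and $K$ is non-trivial, so $|p|\geq3$. After reflecting, we may assume that $p>0$.

Theorems~\ref{thm:OS} and \ref{thm:CM} give $\Lambda(G)\cong\Lambda(\sigma,\widehat T)$, where $\sigma\neq0$ and $T$ has slope $1$. So $T$ is a single edge $e$, and the lattice is $\Z^t$ with norm $|x|^2+2(\sigma\cdot x)^2$. Proposition~\ref{prop:estimate}(ii) gives an edge $c$ with $\varphi(c)=\pm y(e)=\pm\sigma\cdot x$. This edge is marked, so it is an unknotting crossing by Theorem~\ref{thm:marked}. \qed

\begin{rem}
McCoy's sharper statements also specify the sign of the marked crossing as an oriented crossing. This can be read off from the formula of Gordon and Litherland \cite{GLi}. In our conventions it says that $\sig(K)=-\sig(Q)+n_--n_+$, where $n_-$ counts negative crossings with positive edges and $n_+$ counts positive crossings with negative edges. The Goeritz forms before and after changing a marked crossing are both positive-definite of rank $t$, and the unknot has signature zero. So for $p>0$, either $c$ is a positive crossing and $\sig(K)=0$, or $c$ is a negative crossing and $\sig(K)=2$.
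\end{rem}

\section{Non-integer surgeries}

To prove Theorem~\ref{thm:nonint}, it remains to find the network $T$ inside the white graph.

\subsection{The rational tangle}

\begin{prop}\label{prop:tangle}
Let $G$ be a connected plane graph with positive edges. Suppose that $\Lambda(G)\cong\Lambda(\sigma,\widehat T)$, where $\sigma$ is a non-zero changemaker and $T$ is a rational network with innermost edge $e$. Let $c$ be an edge of $G$ with $\varphi(c)=\pm y(e)$ for all $\varphi$.

After flypes on edges other than $c$, the diagram contains a rational tangle which is built from $c$ by the same sequence of series and parallel additions as $T$. If this tangle is replaced by a single edge, then that edge is marked by $\sigma$.
\end{prop}

\begin{proof}
We induct on the number of edges of $T$. If there is only one, then the norm is $|x|^2+2(\sigma\cdot x)^2$ and $\varphi(c)=\pm\sigma\cdot x$, so $c$ is marked.

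Otherwise, let $e'$ be the first edge added to $e$. Note that $c$ is not a bridge. A bridge would give a vector of norm one with $y(e)\neq0$, whereas $\widehat T$ has no bridges.

Suppose that $e'$ is added in parallel. Dropping the term $\varphi(c)^2=y(e)^2$ from the norm gives $\Lambda(G-c)\cong\Lambda(\sigma,\widehat T-e)$. So Proposition~\ref{prop:estimate}(ii) gives an edge $c'\neq c$ with $\varphi(c')=\pm y(e')=\pm\varphi(c)$. This edge is parallel to $c$. Flype on $c'$ so that the two bound a face, and put $G'=G-c'$ and $T'=T-e'$.

Suppose instead that $e'$ is added in series. Proposition~\ref{prop:estimate}(ii) gives an edge $c'$ with $\varphi(c')=\pm y(e')$. We have $c'\neq c$, because $e$ and $e'$ are not parallel and every $y\in\Lambda(\widehat T)$ occurs. Let $y$ be the indicator function of the vertex between $e$ and $e'$. The vector $(0,y)$ has norm two and is non-zero on $c$ and $c'$, so it vanishes on every other edge of $G$. Thus a cycle containing one of $c,c'$ contains both. As $c$ is not a bridge, $\{c,c'\}$ is a bond. Flype on $c'$ so that these are the two edges at a vertex, and put $G'=G/c'$ and $T'=T/e'$.

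In both cases $\Lambda(G')\cong\Lambda(\sigma,\widehat{T'})$, with $\varphi(c)=\pm y(e)$. In the first case we have dropped the term $\varphi(c')^2=y(e')^2$ from the norm, and in the second we have passed to the sublattice where it vanishes. Moreover, $G$ and $T$ are recovered from $G'$ and $T'$ by replacing $c$ and $e$ with the same two-crossing twist.

Apply the inductive hypothesis to $G'$. None of the flypes is on $c$, so each uses a circle which misses a small disc about that crossing. They can therefore be performed with the twist in this disc, and turning the twist over does not change it. This gives the required flypes of $G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonint}}
The ``if'' direction is the Montesinos trick. For the converse, reflect if necessary so that $p/q=n-r/q>1$ with $0<r<q$. Let $G$ be the white graph of a reduced alternating diagram of $L$. The diagram is connected, since $\det L=p\neq0$. By Theorems~\ref{thm:OS} and \ref{thm:CM},
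\[\Lambda(G)\cong\Lambda(\sigma,\widehat T),\]
where $\sigma$ is a changemaker with $|\sigma|^2=n-1\geq1$ and $T$ has slope $\rho=(q-r)/r$.

Proposition~\ref{prop:estimate}(ii) supplies the edge needed to apply Proposition~\ref{prop:tangle}. So we may flype to an alternating diagram of $L$ containing a rational tangle of slope $\rho$, such that replacing the tangle by one edge $c$ gives a graph $G_0$ in which $c$ is marked by $\sigma$. By Theorem~\ref{thm:marked}, changing $c$ gives an almost-alternating diagram of the unknot. Our diagram of $L$ is obtained from this one by a rational tangle replacement.

By \eqref{eq:marked}, the lattices $\Lambda(G_0-c)$ and $\Lambda(G_0)$ have determinants $1+|\sigma|^2=n$ and $1+2|\sigma|^2=2n-1$. Lemma~\ref{lem:slope} now shows that the surgery slope of the replacement is
\[n-\frac1{1+\rho}=n-\frac rq=\frac pq,\]
as required. \qed

\end{document}
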